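# The Minimum Window of ARQ and Sparse Coding under Long Round-Trip Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reliable in-order delivery over a channel that erases packets with probability $p$ and returns feedback after $d$ slots. We ask how many packets must be outstanding to sustain a throughput $\eta$. Selective-repeat ARQ needs on the order of $\log d$ bandwidth-delay products, whereas unrestricted coding needs one. We determine the optimum over all adaptive protocols whose transmissions combine at most $k$ source packets. For uncoded ARQ at a relative gap $\varepsilon$ to capacity, it is $\log^*d+\log_{1/p}(1/\varepsilon)+O(1)$ bandwidth-delay products, where $\log^*$ is the iterated logarithm. With a receiver buffer of $\beta d$ packets, the best ARQ throughput is $(1+o(1))\beta/\log^*d$. For general $k$, the optimum is $(\log^*d-\log^*k)^++O(1)$ bandwidth-delay products. Finally, for each fixed $L$, a window of $L+o(1)$ bandwidth-delay products has a sharp threshold at $k=\eta\ln^{(L)}d/\ln(1/p)$, where $\ln^{(L)}$ is the $L$-fold logarithm.

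## I. Introduction

Satellite links and fast wide-area paths carry many packets during one round trip. A sender on such a path must keep transmitting while earlier packets await acknowledgment. With a round trip of $d$ slots and a throughput of $\eta$ packets per slot, at least $\eta d$ packets are outstanding on average. This number is the *bandwidth-delay product*. Losses raise the requirement, because one missing packet holds back the in-order delivery of all later packets.

Two extremes are well understood. Selective-repeat automatic repeat request (ARQ) retransmits a lost packet once per round trip, and pays a factor of order $\log d$ in buffer and delay. Coding across a whole window removes this factor [1]. Many designs lie in between. Some send several copies of a lost packet, as in Weldon's strategy [2]. Others code across a few packets at a time to keep processing cheap.

In this paper, we determine the smallest window that any such protocol can have. To our knowledge, even its order of growth was unknown for uncoded ARQ.

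### A. Contributions

We call the largest number of source packets combined in one transmission the *degree* of a protocol. Our lower bounds cover all adaptive, randomized, and nonlinear protocols of a given degree, and they apply to the time-average window. Our upper bounds use only XORs and respect a hard window limit.

We first treat uncoded ARQ. Theorem 1 gives the minimum window up to a number of bandwidth-delay products that depends only on $p$. The penalty for not coding is therefore $\log^*d$ rather than $\log d$, and no retransmission strategy avoids it. Theorem 2 solves the finite-receiver-buffer problem asymptotically, including the leading constant.

We then allow coding. Theorem 3 gives the minimum window uniformly in the degree. Theorem 4 gives the exact first-order degree needed for each fixed number of round trips.

### B. Organization

Section II reviews earlier work, and Section III defines the model. Section IV constructs the protocols. Section V develops the lower bounds and proves the theorems. Section VI gives a numerical illustration, and Section VII concludes. Longer proofs are in the Appendix.

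## II. Related Work

Sending several copies of a packet over a long-delay link goes back at least to Sastry [3]. Weldon [2] let the number of copies depend on the number of failed attempts, so as to limit overflow of a finite receiver buffer. The growing copy counts in our protocols are his idea. The resequencing delay and buffer occupancy of selective repeat were analyzed in [4], and the logarithmic gap between selective repeat and coding was shown in [1]. Libman and Orda [5] optimized multi-copy windows for a receiver that rejects out-of-order packets.

For coded transport, the authors of [6] analyzed the in-order delay of a generation-based code and chose the generation size numerically. The works [7] and [8] designed adaptive coded protocols. The former describes coding with delayed feedback as largely open, and the latter remarks that the exact throughput-delay tradeoff may be intractable.

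The closest works are [1] and [9]. Yao, Kochman, and Wornell [9] developed multi-burst retransmission for streaming with long feedback delay, and showed that it is near-optimal among retransmission protocols with fixed schedules. In contrast to these works, we prove matching bounds over all adaptive protocols and all degrees.

We use three ideas from elsewhere. Counting source symbols that no received symbol involves is the standard way to show that sparse codes without feedback need logarithmic degree [10], [11]. Tower-type growth of the effort per remaining item gives the $\log^*n$ round bounds for parallel load balancing of Lenzen and Wattenhofer [12]. Our variance bound is an elementary form of concentration for read-$k$ families [13].

## III. System Model and Window Definition

### A. System Model

*1) Channel and Feedback:* Time is slotted, $t=1,2,\ldots$. Each slot carries at most one packet and is erased independently with a fixed probability $p\in(0,1)$. The outcome of slot $t$ is available to the sender from slot $t+d$ on. The forward propagation time is included in $d$.

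*2) Transmission:* The sender holds source packets $1,2,\ldots$, which are bit strings of equal length. In slot $t$, a protocol of degree $k$ chooses a set $S_t$ of at most $k$ indices and sends a function of those packets. The set and the function depend on the outcomes of slots up to $t-d$ and on a random seed shared with the receiver. The *history* before a slot consists of the seed and all earlier outcomes. Uncoded ARQ has $k=1$.

*3) Delivery:* A packet is decodable if the received symbols determine it for every value of the data. In particular, it must belong to $S_t$ for some unerased slot $t$. Let $R(t)$ be the largest $n$ such that packets $1,\ldots,n$ are decodable after slot $t$, with $R(t)=0$ for $t\le0$. The throughput is $\limsup_{T\to\infty}\mathbb E[R(T)]/T$. Our protocols also attain their stated throughputs as lower limits.

### B. Window Definition

Let $A(t)$ be the largest index used in slots $1,\ldots,t$, or zero if none has been used. The number of outstanding packets is
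$$V(t)=A(t)-R(t-d).$$
A protocol has *window* $W$ if $V(t)\le W$ always. Its *mean window* is
$$\bar W=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E[V(t)].$$
Let $W^*$ and $\bar W^*$ be the infima of these quantities over protocols of degree $k$ with throughput at least $\eta$. Throughout, $w(\eta,k,d)$ stands for either of the ratios
$$\frac{\bar W^*}{\eta d}\le\frac{W^*}{\eta d}.$$
We prove lower bounds for the left ratio and upper bounds for the right one. By Little's law, $w$ can be read as the mean number of round trips between entering the window and being acknowledged in order.

We also consider *ARQ with receiver buffer $B$*. Here, each slot carries at most one source packet and the sender's window is unrestricted. The receiver delivers packets in order, keeps at most $B$ undelivered packets chosen by any rule based on the history, and forgets the rest. In this model, $R(t)$ counts the delivered packets. An uncoded protocol with window $W$ needs a buffer of at most $W$.

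We write $\lambda=\ln(1/p)$, use $\ln^{(j)}$ and $\exp^{(j)}$ for $j$-fold iterates, and define
$$\log^*x=\min\{n\ge0:\exp^{(n)}(1)\ge x\}.$$

## IV. Protocol Design for Small Windows

In this section, we reduce protocol design to the delivery of one small block in a few rounds.

**Definition 1.** A *block scheme* of degree $k$ for $m$ packets runs for $L$ rounds. In each round, it sends a list of XORs of at most $k$ of its packets, chosen from the outcomes of its earlier rounds. It has *cost* $c$ if it makes $cm$ transmissions on average, and *size* $Q$ if it never makes more than $Q$. Its *failure probability* $f$ is the probability that some packet is not decodable at the end.

Running many blocks concurrently converts rounds into bandwidth-delay products.

**Lemma 1.** *Fix $\sigma\in(0,1/20]$, and let $d\ge d_0(p,\sigma)$ and $0<\eta<1-p$. Suppose that a block scheme of degree $k$ satisfies*
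$$\max\{L,m,Q,1/\eta\}\le d^\sigma,\qquad f\le d^{-1-4\sigma},\qquad \eta c\le1-4d^{-\sigma}.$$
*Then $w(\eta,k,d)\le(1+3d^{-\sigma})L$.*

*Proof.* See Appendix A. ∎

We use two block schemes. The first repeats a single packet. Let $a=\min\{1,\lambda/2\}$.

**Lemma 2.** *There is an integer $r_0=r_0(p)\ge2/a$ with the following property. Let $d\ge3$, and let $r\ge r_0$ and $j\ge0$ be integers with $\exp^{(j)}(ar/2)\ge\ln d$. Then there is an uncoded scheme for one packet with $j+1$ rounds, cost at most $r+1$, size at most $(j+1)\lceil4\ln d/\lambda\rceil$, and $f\le d^{-4}$.*

*Proof.* Choose $r_0\ge2/a$ so that $2\sum_{n\ge r_0}e^{-\lambda n/2}\le1$, and so that $e^{ax}>x$ and $e^{ax/2}\ge2/a$ for all $x\ge r_0$. Put $N=\lceil4\ln d/\lambda\rceil$, $n_0=r$, and $n_{i+1}=\lceil e^{an_i}\rceil$. In round $i+1$, send $\min\{n_i,N\}$ copies if the packet is still missing. Stop after a round with $N$ copies.

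The numbers $v_i=an_i/2$ satisfy $v_{i+1}\ge(a/2)e^{2v_i}\ge e^{v_i}$. Hence $n_j\ge(2/a)\ln d\ge4\ln d/\lambda$, so $n_j\ge N$ and $f\le p^N\le d^{-4}$. Since the $n_i$ are strictly increasing, the cost is at most
$$r+\sum_{i\ge0}n_{i+1}p^{n_i}\le r+2\sum_{i\ge0}e^{-\lambda n_i/2}\le r+1.\qquad∎$$

The choice $r=r_0$, $j=\log^*d$ is always admissible. The second scheme is a sparse code, obtained by a standard random-ensemble argument.

**Lemma 3.** *Fix $\rho\in(0,1-p)$ and $\delta\in(0,1)$. For all large $k$, there is a one-round scheme of degree $k$ for $m=k^2$ packets with $\lceil m/\rho\rceil$ transmissions and failure probability $f_1\le p^{(1-\delta)k/\rho}$.*

*Proof.* See Appendix B. ∎

The *combined scheme* sends this code first. If decoding fails, it applies Lemma 2 to all $m$ packets in parallel. Its parameters are
$$L=j+2,\qquad c\le\frac1\rho+\frac1m+f_1(r+1),\qquad f\le md^{-4}.\tag{1}$$
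Its size is polylogarithmic in $d$ when $k$ and $j$ are $O(\ln d)$.

## V. Minimum Window Analysis

### A. Tools for the Lower Bounds

*1) One Round Trip:* Fix a protocol of degree $k$. Let a slot $t_0$ and a set $U$ of $m$ packets be determined by the history before $t_0$. *Round $i$* consists of slots $t_0+(i-1)d,\ldots,t_0+id-1$. Because of the feedback delay, all sets $S_t$ in a round are determined by the history before that round.

A packet of $U$ *survives* round $i$ if no unerased slot in rounds $1,\ldots,i$ involves it. Let $u_i$ be the number of survivors, with $u_0=m$, and let $\mu_i$ be its conditional mean given the history before round $i$. Let $I_i\le kd$ count the pairs $(t,n)$ such that $t$ is in round $i$, $n\in S_t$, and $n$ survived round $i-1$.

**Lemma 4.** *Given the history before round $i$, if $u_{i-1}>0$, then*
$$\mu_i\ge u_{i-1}p^{I_i/u_{i-1}},\qquad \operatorname{Var}(u_i)\le k\mu_i.$$

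*Proof.* A survivor $n$ that appears in $r_n$ slots of the round survives again with probability $p^{r_n}$. Since $\sum_nr_n=I_i$, Jensen's inequality gives the first claim.

Let $Z_n$ indicate this survival, and let $D_{n,t}$ be its martingale differences as the outcomes of the round are revealed. By independence, $D_{n,t}=0$ unless $n\in S_t$. Orthogonality and the Cauchy–Schwarz inequality give
$$\operatorname{Var}(u_i)=\sum_t\mathbb E\Big[\Big(\sum_{n\in S_t}D_{n,t}\Big)^2\Big]\le k\sum_n\operatorname{Var}(Z_n)\le k\mu_i.\qquad∎$$

Fix an integer horizon $H\ge1$. We call the run *regular* if, for every $i\le H$,
$$\mu_i\ge\sqrt d\quad\Longrightarrow\quad u_i\ge\Big(1-\frac1{2H}\Big)\mu_i.$$
By Chebyshev's inequality, given the history before $t_0$,
$$\Pr(\text{the run is not regular})\le4H^3k/\sqrt d.\tag{2}$$

*2) Many Round Trips:* The next lemma holds on each sample path. It says that the effort per survivor can at most be exponentiated in one round. Let $\alpha=2+2\lambda$.

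**Lemma 5.** *Consider a regular run and integers $g,j\ge0$ with $g+j\le H$. Let $X\ge d^{3/4}$ and $z\ge1$ satisfy $u_g\ge X/z$ and $I_i\le u_{i-1}+X$ for $g<i\le g+j$. Then $u_{g+j}>0$, provided that $j=0$ or*
$$\exp^{(j)}(\alpha(z+1))\le d^{1/4}.\tag{3}$$
*Condition (3) holds in each of the following cases:*

*(a) $j\le\log^*d-\log^*z-C_0$, where $C_0=C_0(p)$ is a positive integer;*

*(b) $j\ge1$ is fixed, $z=o(\ln^{(j)}d)$, and $d$ is large.*

*Proof.* See Appendix C. ∎

*3) From Rounds to Windows:* Split the stream into consecutive blocks of $m$ packets. Block $b$ *starts* at the first slot $t_b$ with $A(t_b)>(b-1)m$. This slot is determined by the history before it, and no packet of the block has been used earlier. For a block that starts, apply the definitions above with $t_0=t_b$ and $U$ equal to the block. Put
$$\ell_b=\min\{H,\ \inf\{i:u_i=0\}\}.$$
Below, $T\to\infty$ along a sequence on which $\mathbb E[R(T)]/T$ tends to the throughput.

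**Lemma 6.** *Let a protocol have throughput at least $\eta$. Let $H'\ge0$ and $\zeta\in[0,1]$ be constants, and let $y_b\ge0$ be random variables. Suppose that $\ell_b\ge H'-y_b$ with conditional probability at least $1-\zeta$, given the history before $t_b$. Then*
$$\frac{\bar W+2m}{d}\ge(1-\zeta)H'\eta-\limsup_T\frac mT\,\mathbb E\sum_{b:\,t_b\le T}y_b.$$

*Proof.* Some packet of block $b$ survives round $\ell_b-1$. Thus, in each of the $\ell_bd$ slots starting at $t_b$, we have $R(t-d)<bm$ and $A(t)>(b-1)m$. For a given $t$, at most $V(t)/m+2$ blocks satisfy both inequalities. Therefore,
$$d\sum_{b:\,t_b\le T}\ell_b\le\sum_{t=1}^{T+Hd}\Big(\frac{V(t)}m+2\Big).$$
At least $R(T)/m$ blocks start by slot $T$. Hence
$$\mathbb E\sum_{b:\,t_b\le T}\ell_b\ge(1-\zeta)H'\,\frac{\mathbb E[R(T)]}m-\mathbb E\sum_{b:\,t_b\le T}y_b.$$
Combine the two inequalities, multiply by $m/(dT)$, and let $T\to\infty$. ∎

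### B. Uncoded ARQ

**Theorem 1.** *There are constants $C$ and $d_0$, depending only on $p$, such that for $d\ge d_0$ and $\eta=(1-p)(1-\varepsilon)$ with $d^{-1/25}\le\varepsilon\le1/2$,*
$$\big|\,w(\eta,1,d)-\log^*d-\log_{1/p}(1/\varepsilon)\,\big|\le C.$$

*Proof.* For the upper bound, send one copy of a missing packet in each of the first $g=\lceil\log_{1/p}(2(r_0+1)/\varepsilon)\rceil$ rounds. If it is still missing, apply Lemma 2 with $r=r_0$ and $j=\log^*d$. The cost satisfies
$$c\le\frac1{1-p}+p^g(r_0+1)\le\frac{1+\varepsilon/2}{1-p},$$
so $\eta c\le1-\varepsilon/2$. Lemma 1 with $\sigma=1/20$ gives $w\le g+\log^*d+2$ for large $d$. The lower bound is proved in Appendix D. ∎

The same construction gives
$$w(\eta,1,d)\le\log^*d+O(1)\quad\text{for every fixed }\eta\in(0,1-p).\tag{4}$$
Next, we drop the window constraint and limit only the receiver's storage.

**Theorem 2.** *As $d\to\infty$, the following hold for ARQ with a receiver buffer.*

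*(a) For fixed $\eta\in(0,1-p)$, the smallest buffer that supports throughput $\eta$ is $\eta d(\log^*d+O(1))$.*

*(b) For fixed $\beta>0$, the supremum of the throughput with buffer $\lfloor\beta d\rfloor$ is $(1+o(1))\beta/\log^*d$.*

*Proof.* Achievability in (a) follows from (4). For (b), apply Lemma 1 to the scheme of Lemma 2 with $r=r_0$, $j=\log^*d$, and $\eta=\beta/(\log^*d+2)$. The resulting window is at most $\beta d$ for large $d$.

For the converse, let $m$ be $d$ or $\lceil d/\log^*d\rceil$, and put $H=\log^*d-\log^*(d/m)-C_0$. Divide time into periods of $Hd$ slots. At the start of a period, let $U$ be the $m$ smallest indices that are neither delivered nor stored. These indices exceed the current value of $R$ by at most $B+m$.

Apply Lemma 5(a) with $g=0$, $j=H$, $X=d$, and $z=d/m$. On a regular run, some packet of $U$ is not received during the period, so $R$ grows by at most $B+m$. On any run, $R$ grows by at most $B+Hd$. By (2), the throughput is at most
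$$\frac{B+m+4H^4\sqrt d}{Hd}.$$
Taking $m=d$ proves (a). Taking $m=\lceil d/\log^*d\rceil$ gives $H=(1-o(1))\log^*d$ and proves (b). ∎

### C. Arbitrary Degree

**Theorem 3.** *Fix $\eta\in(0,1-p)$. There are constants $C$ and $d_0$, depending only on $p$ and $\eta$, such that for all $d\ge d_0$ and all $k\ge1$,*
$$\big|\,w(\eta,k,d)-(\log^*d-\log^*k)^+\,\big|\le C.$$

*Proof. Lower bound.* Put $H=\log^*d-\log^*k-C_0$. We may assume that $H\ge1$. Then (3) holds with $j=H$ and $z=k$, which also implies $k\le d^{1/4}$. Take $m=d$. Lemma 5 with $g=0$ and $X=kd$ shows that $\ell_b=H$ on regular runs. By (2), we may use Lemma 6 with $H'=H$, $y_b=0$, and $\zeta=4H^3d^{-1/4}$. This gives $w\ge H-1-2/\eta$ for large $d$.

*Upper bound.* Fix $\rho\in(\eta,1-p)$, and take $\delta=1-\rho$ in Lemma 3. Choose $k_0\ge r_0$ so that, for every $k'\ge k_0$, Lemma 3 applies, $e^{ak'/2}\ge k'$, and
$$\eta\Big(\frac1\rho+\frac1{k'^2}+p^{k'}(k'+1)\Big)\le\frac{1+\eta/\rho}2<1.$$
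For $k<k_0$, the claim follows from (4). Otherwise, use the combined scheme with degree $k'=\min\{k,\lceil\ln d\rceil\}$, with $r=k'$, and with $j=(\log^*d-\log^*k)^++2$.

This choice is admissible because $\exp^{(j)}(ar/2)\ge\exp^{(j-1)}(k')\ge\ln d$. The last inequality is immediate if $k'=\lceil\ln d\rceil$. If $k'=k$, it follows from $k>\exp^{(\log^*k-1)}(1)$. Now (1) and Lemma 1 give $w\le j+3$ for large $d$. ∎

### D. A Fixed Number of Round Trips

For a bounded number of round trips, we can remove the additive constant.

**Theorem 4.** *Fix $\eta\in(0,1-p)$ and an integer $L\ge1$. For a sequence of degrees $k=k(d)$, let*
$$\theta_d=\frac{k\ln(1/p)}{\eta\ln^{(L)}d}.$$

*(a) If $\liminf\theta_d>1$, then $\limsup w(\eta,k,d)\le L$.*

*(b) If $\limsup\theta_d=\theta<1$, then $\liminf w(\eta,k,d)\ge L+1-\theta$.*

*Proof.* See Appendix E. ∎

**Corollary 1.** *Suppose that $\liminf\theta_d>1$. If $L\ge2$, suppose also that $k=o(\ln^{(L-1)}d)$. Then $w(\eta,k,d)\to L$.*

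*Proof.* The upper bound is Theorem 4(a). For $L\ge2$, apply Theorem 4(b) with $L-1$ in place of $L$ and $\theta=0$. For $L=1$, apply Lemma 6 with $m=H=H'=1$ and $\zeta=y_b=0$. ∎

Thus, the optimal window forms a staircase in the degree. Each additional bandwidth-delay product reduces the required degree by one more application of the logarithm.

## VI. Numerical Results

The mechanism behind Theorem 1 is visible with small numbers. A schedule that sends $n_i$ copies in round $i$, as long as the packet is missing, has cost $c=\sum_in_ip^{n_1+\cdots+n_{i-1}}$. The table evaluates this formula for $p=0.1$ and schedules with failure probability $10^{-12}$.

| Copies per round | Rounds | Cost $c$ | Efficiency $1/c$ |
|---|---|---|---|
| $(12)$ | 1 | 12 | 0.083 |
| $(2,10)$ | 2 | 2.1 | 0.476 |
| $(1,2,9)$ | 3 | 1.209 | 0.827 |
| $(1,1,2,8)$ | 4 | 1.121 | 0.892 |
| $(1,\ldots,1)$, selective repeat | 12 | 1.111 | 0.900 |

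Four rounds give 99% of the efficiency of selective repeat, which needs twelve rounds for the same reliability. These are per-packet values and exclude the framing overhead of Lemma 1.

## VII. Conclusions

We determined how the minimum window for reliable in-order delivery depends on the round-trip time and on the degree of coding. Uncoded ARQ needs $\log^*d+O(1)$ bandwidth-delay products at any fixed throughput below capacity, and the same holds for its receiver buffer. A window of $L+o(1)$ bandwidth-delay products becomes feasible at degree $(1+o(1))\eta\ln^{(L)}d/\ln(1/p)$.

Three questions remain open: i) the additive constants in Theorems 1–3, ii) the exact limit of $w$ when $\theta_d\to\theta\in(0,1)$, where Theorem 4 confines all limit points to $[L+1-\theta,L+1]$, and iii) the corresponding laws for channels with memory.

## VIII. Appendix

### A. Proof of Lemma 1

Set
$$h=\lceil d^\sigma\rceil,\quad F=\lceil\sqrt d\rceil,\quad s=\lceil d/F\rceil+1,\quad M=\Big\lceil\frac{(1+2/h)\eta F}m\Big\rceil,\quad J=hLs.$$
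For large $d$, we have $M\le F$. A *frame* is $F$ consecutive slots, an *epoch* is $J+Ls$ frames, and a *batch* is $M$ consecutive blocks. Since $(s-1)F\ge d$, all outcomes of frame $j$ are known when frame $j+s$ begins.

*Protocol.* An epoch handles the next $J$ batches. Round $i$ of every block in batch $j$ is sent in frame $j+(i-1)s$. At the start of a frame, the sender *aborts* if the frame needs more than $F$ transmissions, or if it has learned that a block of this epoch failed. It then idles until the epoch ends.

The result of the last batch is known at the start of frame $J+Ls$. After an epoch without an abort, the sender moves on to new packets. Otherwise, it repeats the same batches from scratch.

*Window.* When frame $j$ is sent, no batch beyond $j$ is used. Batches up to $j-Ls$, and all batches of earlier successful epochs, are known to be delivered. Since $R$ is nondecreasing, the window is at most
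$$LsMm\le L\eta d\Big(1+\frac{2F}d\Big)\Big(1+\frac2h+\frac m{\eta F}\Big)\le(1+3d^{-\sigma})L\eta d.$$

*Throughput.* Give every block of an epoch its own i.i.d. sequence of erasure outcomes, and let each of its transmissions use the next entry. The channel has the correct law, because the owner of a slot is fixed before its outcome is drawn. Imagine every block running to completion on its own sequence. An abort requires a failed block or an overloaded frame in these runs.

The load of a frame is a sum of at most $LM$ independent variables in $[0,Q]$. The frame holds at most one batch in each round of the scheme, so the mean load is at most
$$Mcm\le(1+2d^{-\sigma})(1-4d^{-\sigma})F+Q\le(1-d^{-\sigma})F.$$
By Hoeffding's inequality, the load exceeds $F$ with probability at most
$$\exp\Big(-\frac{2d^{-2\sigma}F^2}{LMQ^2}\Big)\le\exp(-2d^{1/4}).$$
Since $JM=O(d^{1+2\sigma})$, the abort probability is at most
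$$JMf+(J+Ls)e^{-2d^{1/4}}=O(d^{-2\sigma})\le\frac1{h+2}$$
for large $d$. An epoch lasts $(h+1)LsF$ slots, and a successful epoch advances by $JMm$ packets. Hence
$$\liminf_{T\to\infty}\frac{\mathbb E[R(T)]}T\ge\frac{h+1}{h+2}\cdot\frac{hMm}{(h+1)F}\ge\eta.\qquad∎$$

### B. Proof of Lemma 3

Let $n=\lceil m/\rho\rceil$. Let $G$ be an $n\times m$ binary matrix with independent Bernoulli$(q)$ entries, where $q=(1-\delta/4)k/m$. Each row specifies one XOR. Decoding fails exactly when the unerased rows annihilate some nonzero $x\in\mathbb F_2^m$. If $x$ has weight $v\ge1$, the entries of $Gx$ are independent, and each equals one with probability
$$\pi_v=\frac{1-(1-2q)^v}2\ge\max\Big\{q,\frac{1-e^{-2qv}}2\Big\}.$$

Choose $\nu>0$ with $(1+\nu)\rho<1-p$. By Hoeffding's inequality, at least $(1+\nu)m$ rows are unerased, except with probability $e^{-\Omega(m)}$. Choose $K$ so that $2((1+e^{-2K})/2)^{1+\nu}<1$, and put $\gamma=(1-e^{-2K})/(2K)$. Condition on an erasure pattern with at least $(1+\nu)m$ unerased rows.

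- The expected number of annihilated vectors with $v\ge K/q$ is at most $2^m((1+e^{-2K})/2)^{(1+\nu)m}=e^{-\Omega(m)}$.
- For $v<K/q$, concavity gives $\pi_v\ge\gamma qv$. The expected number of annihilated vectors of weight $v$ is then at most $m^ve^{-\gamma qvm}\le e^{-\gamma vk/2}$ for large $k$.

Fix an integer $v_0\ge4\lambda/(\gamma\rho)$, and recall that $m=k^2$. Over both $G$ and the erasures, some vector of weight above $v_0$ is annihilated with probability at most $2p^{2k/\rho}$ for large $k$. By Markov's inequality, with probability $1-o(1)$ over $G$, the conditional probability of this event given $G$ is at most $p^{k/\rho}$.

Two further properties hold with probability $1-o(1)$. First, every row of $G$ has at most $k$ ones. Second, for every $x$ of weight between $1$ and $v_0$, the weight of $Gx$ is at least
$$(1-\delta/4)qn\ge(1-\delta/2)k/\rho.$$
Indeed, these are polynomially many conditions in $k$, and each fails with probability $e^{-\Omega(k)}$ by the Chernoff bound.

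Fix a matrix with all three properties. For large $k$,
$$f_1\le(m+1)^{v_0}p^{(1-\delta/2)k/\rho}+p^{k/\rho}\le p^{(1-\delta)k/\rho}.\qquad∎$$

### C. Proof of Lemma 5

The case $j=0$ is immediate, so assume (3). Let $z_0=z$, $z_{i+1}=e^{\alpha z_i}$, and $v_i=\alpha(z_i+1)$. Since $e^\alpha\ge2\alpha$, we have $v_{i+1}\le2\alpha e^{\alpha z_i}\le e^{v_i}$. Thus, (3) implies $z_i\le d^{1/4}$ for $i\le j$.

We show by induction that $u_{g+i}\ge X/z_i$ for $i\le j$. If this holds for some $i<j$, Lemma 4 gives
$$\mu_{g+i+1}\ge\frac X{z_i}e^{-\lambda(1+z_i)}\ge Xe^{-(1+2\lambda)z_i}\ge\frac{2X}{z_{i+1}}\ge\sqrt d.$$
Regularity then gives $u_{g+i+1}\ge X/z_{i+1}$. This completes the induction, so $u_{g+j}>0$.

For (a), write $\tau_n=\exp^{(n)}(1)$, and choose an integer $c_0$ with $e^{c_0}\ge2\alpha$. Since $e^x\ge ex$, we have $\alpha(z+1)\le\exp^{(c_0)}(z)$. The left side of (3) is therefore at most $\tau_{j+c_0+\log^*z}$. Also, $\tau_n^4\le\tau_{n+2}$ and $\tau_{\log^*d-1}<d$. Hence $C_0=c_0+3$ suffices.

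For (b), we have $\alpha(z+1)\le\frac14\ln^{(j)}d$ for large $d$. If $i\ge2$ is fixed and $x\le\frac14\ln^{(i)}d$, then
$$e^x\le(\ln^{(i-1)}d)^{1/4}\le\tfrac14\ln^{(i-1)}d$$
for large $d$. Iterating gives $\exp^{(j-1)}(\alpha(z+1))\le\frac14\ln d$, which is (3). ∎

### D. Proof of the Lower Bound in Theorem 1

Take $m=d$ and $H=\lceil\log^*d+\log_{1/p}(1/\varepsilon)\rceil=O(\ln d)$. If a survivor is sent several times in one round of its block, call every copy after the first *surplus*. Let $x_i\le d$ be the number of surplus copies in round $i$, so that $I_i\le u_{i-1}+x_i$. Let $x(b)=x_1+\cdots+x_H$ be the total for block $b$.

*1) Surplus Copies Are Rare:* Call a slot *fresh* if it carries a packet that was not received earlier. Freshness is determined by the history before the slot. The expected number of distinct packets received by slot $T+Hd$ is therefore $1-p$ times the expected number of fresh slots.

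A surplus copy is not fresh if the first copy in its round is unerased. Given the history before the round, this has probability $1-p$. Different blocks have different surplus slots because $k=1$. Thus,
$$\mathbb E[R(T)]\le(1-p)\Big(T+Hd-(1-p)\,\mathbb E\sum_{b:\,t_b\le T}x(b)\Big).$$
Since the throughput is at least $(1-p)(1-\varepsilon)$,
$$\limsup_T\frac1T\,\mathbb E\sum_{b:\,t_b\le T}x(b)\le\frac\varepsilon{1-p}.\tag{5}$$

*2) A Block with Few Surplus Copies Is Slow:* Consider a regular run of block $b$, and define
$$X=\min\{d,\max\{x(b),\varepsilon d\}\},\qquad g=\Big(\Big\lfloor\log_{1/p}\frac d{2X}\Big\rfloor-1\Big)^+.$$
Then $X\ge d^{3/4}$, $g\le\log_{1/p}(1/\varepsilon)$, and $x_i\le X$ for all $i\le H$.

We claim that $u_g\ge X$. This is clear if $g=0$. If $g\ge1$, then $X<d$, so $x(b)\le X$. We also have $dp^{g+1}/2\ge X$. We show by induction that, for $i\le g$,
$$u_i\ge d\Big(1-\frac1{2H}\Big)^ip^{\,i+(x_1+\cdots+x_i)/X}\ge\frac{dp^{g+1}}2\ge X.$$
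Indeed, if this holds for $i-1$, Lemma 4 gives
$$\mu_i\ge u_{i-1}p^{1+x_i/X}\ge dp^{g+1}/2\ge\sqrt d,$$
and regularity gives the bound for $i$.

Now apply Lemma 5(a) with $z=1$ and $j=(\log^*d-C_0)^+$. Since $g+j\le H$, we obtain $\ell_b\ge g+j$. Moreover, $\ln\max\{1,y\}\le y$ for $y\ge0$, so
$$\log_{1/p}\frac dX\ge\log_{1/p}\frac1\varepsilon-\frac{x(b)}{\lambda\varepsilon d}.$$
Consequently, on a regular run,
$$\ell_b\ge H-C_1-\frac{x(b)}{\lambda\varepsilon d},\tag{6}$$
where $C_1$ depends only on $p$.

*3) Averaging:* We may assume that $H\ge C_1$, since otherwise the bound is trivial. Apply Lemma 6 with $H'=H-C_1$, $y_b=x(b)/(\lambda\varepsilon d)$, and $\zeta=4H^3/\sqrt d$. By (2), (5), and (6),
$$\frac{\bar W}d+2\ge(1-\zeta)(H-C_1)\eta-\frac1{\lambda(1-p)}.$$
For large $d$, we have $\zeta H\le1$. Dividing by $\eta\ge(1-p)/2$ gives $w\ge H-C(p)$. ∎

### E. Proof of Theorem 4

(a) Choose $\theta'$ with $1<\theta'<\liminf\theta_d$, and put $k'=\lfloor\theta'\eta\ln^{(L)}d/\lambda\rfloor$. For large $d$, we have $k'\le k$. Choose $\rho\in(\eta,1-p)$ and $\delta\in(0,1)$ with $(1-\delta)\theta'\eta/\rho>1+\delta$. For large $d$, the code of Lemma 3 with degree $k'$ satisfies
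$$f_1\le(\ln^{(L-1)}d)^{-1-\delta}.$$

If $L=1$, apply Lemma 1 to this code with $\sigma=\min\{\delta/4,1/20\}$.

If $L\ge2$, use the combined scheme with $r=\lceil(2/a)\ln^{(L-1)}d\rceil$ and $j=L-2$. This is admissible because $\exp^{(L-2)}(ar/2)\ge\ln d$. The scheme has $L$ rounds. Since $f_1(r+1)\to0$, (1) gives $\limsup\eta c\le\eta/\rho<1$. Lemma 1 again yields $w\le L+o(1)$.

(b) Here $k=O(\ln^{(L)}d)$. Fix $\delta\in(0,1)$, and set
$$m=\lceil\delta d\rceil,\qquad H=L+1,\qquad I^*=\frac{(1-\delta)m\ln^{(L)}d}\lambda.$$
By (2), the run of a block is regular with conditional probability $1-o(1)$, uniformly in the history.

First, $\ell_b\ge L$ on a regular run. This is trivial for $L=1$. For $L\ge2$, apply Lemma 5(b) with $g=0$, $j=L-1$, $X=kd$, and $z=kd/m=o(\ln^{(L-1)}d)$.

Next, suppose that $I_1\le I^*$. This event is determined by the history before $t_b$, and Lemma 4 gives
$$\mu_1\ge m(\ln^{(L-1)}d)^{-(1-\delta)}.$$

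- If $L=1$, then $\mu_1\ge\delta d^\delta$. Lemma 4 and Chebyshev's inequality give $\Pr(u_1=0)\le k/\mu_1=o(1)$.
- If $L\ge2$, then $\mu_1\ge\sqrt d$, so $u_1\ge\mu_1/2$ on a regular run. Apply Lemma 5(b) with $g=1$, $j=L-1$, $X=kd$, and
$$z=\frac{2kd}m(\ln^{(L-1)}d)^{1-\delta}=o(\ln^{(L-1)}d).$$
It gives $u_L>0$.

In both cases, $\ell_b=L+1$ with conditional probability $1-o(1)$.

Let $y_b$ be the value of $I_1/I^*$ for block $b$. We have shown that $\ell_b\ge L+1-y_b$ with conditional probability $1-o(1)$. Each pair $(t,n)$ with $n\in S_t$ is counted for at most one block, so
$$\sum_{b:\,t_b\le T}y_b\le\frac{k(T+d)}{I^*}.$$
Since $mk/I^*=\eta\theta_d/(1-\delta)$, Lemma 6 gives
$$w\ge(1-o(1))(L+1)-\frac{\theta_d}{1-\delta}-\frac{2m}{\eta d}.$$
Letting $d\to\infty$ and then $\delta\to0$ completes the proof. ∎
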